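\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\ID}{\operatorname{ID}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pa}{\operatorname{pa}}

\title{Complexity of rational identifiability of\\ linear structural equation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge coefficient in a linear structural equation model is rationally identifiable if it is a rational function of the covariance matrix. The half-trek criterion and its successors find such functions in polynomial time, but miss some. We show that this is unavoidable. We give rationally identifiable acyclic graphs on $3n+2$ nodes for which every stepwise identification of a certain coefficient needs denominators of total degree at least $2^{n-1}$. Arbitrary straight-line programs for this coefficient have superpolynomial length, if either the Shub--Smale $\tau$-conjecture holds or factoring unbalanced products of two primes is hard. Approximating the coefficients in polynomial time at almost all well-conditioned parameters would imply $\mathrm{NP}=\mathrm{RP}$. We then prove that deciding rational identifiability is polynomial-time equivalent to deciding birationality of a general rational map. For a single edge the problem is at least as hard as graph and tensor isomorphism. Nevertheless, under the generalized Riemann hypothesis it is not NP-hard unless the polynomial hierarchy collapses. For graphs with polynomially bounded degree of identifiability, rational identifiability lies unconditionally in $\mathrm{AM}\cap\mathrm{coAM}$.
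\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X=(X_1,\dots,X_m)^T$ be a centered random vector whose coordinates are thought to act on one another. A linear structural equation model postulates that $X=\Lambda^TX+\varepsilon$, where $\Lambda=(\lambda_{vw})$ holds the direct effects and $\varepsilon$ is a Gaussian error vector with positive definite covariance matrix $\Omega=(\omega_{vw})$. The covariance matrix of $X$ is then
\begin{equation}\label{eq:cov}
\Sigma=(\sigma_{vw})=(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1}.
\end{equation}
A mixed graph $G=(V,D,B)$ on $m$ nodes records which parameters are present. The coefficient $\lambda_{vw}$ is zero unless $v\to w$ is a directed edge in $D$, and for $v\ne w$ the covariance $\omega_{vw}$ is zero unless $v\bi w$ is a bidirected edge in $B$. We write $\theta$ for the vector of the remaining free parameters. Data inform us only about $\Sigma$, so one wants formulas for the effects in terms of $\Sigma$.

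\begin{definition}
An edge $v\to w$ is \emph{rationally identifiable} if $\lambda_{vw}=P(\Sigma)/Q(\Sigma)$ for polynomials $P,Q$ such that $Q(\Sigma)$ is not identically zero as a function of $\theta$. The graph is rationally identifiable if all its directed edges are.
\end{definition}

The following example accompanies us throughout the paper.

\begin{example}[One instrument, many treatments]\label{ex:main}
The graph $G_n$ has $n$ treatments $t_1,\dots,t_n$, a primary outcome $o$, two secondary outcomes $a_j,b_j$ for each treatment, and one instrument $z$. Its edges are
\[
t_j\to v\ \text{ and }\ t_j\bi v\quad\text{for } v\in\{o,a_j,b_j\},\qquad\quad z\bi v\quad\text{for } v\notin\{o,z\}.
\]
Thus $G_n$ is acyclic, with $3n+2$ nodes and $9n$ edges, and no node other than $o$ has more than one parent.

For an outcome $v$, the regression coefficient $\mu_{jv}=\sigma_{t_jv}/\sigma_{t_jt_j}$ equals $\lambda_{t_jv}+\beta_{jv}$, where $\beta_{jv}=\omega_{t_jv}/\omega_{t_jt_j}$ is the confounding bias. All three quantities vanish unless $v$ is a child of $t_j$. We have $\sigma_{t_jt_j}=\omega_{t_jt_j}$ and $\sigma_{zt_j}=\omega_{zt_j}$, and for outcomes $v,w$,
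\begin{equation}\label{eq:Gn}
\sigma_{vw}=\omega_{vw}+\sum_j\sigma_{t_jt_j}(\mu_{jv}\mu_{jw}-\beta_{jv}\beta_{jw}),\qquad
\sigma_{zv}=\omega_{zv}+\sum_j\sigma_{zt_j}(\mu_{jv}-\beta_{jv}).
\end{equation}
The first equation determines the three pairwise products of $\beta_{jo},\beta_{ja_j},\beta_{jb_j}$, and hence $\beta_{jo}^2$. Put $y_j=\omega_{zt_j}\beta_{jo}$. Using the second equation with $v=o$, we see that
\begin{equation}\label{eq:known}
u_j=y_j^2\quad(j=1,\dots,n)\qquad\text{and}\qquad u_0=y_1+\dots+y_n
\end{equation}
are rational functions of $\Sigma$.

Let $R$ be the integer polynomial defined by
\[
R(x_0,x_1^2,\dots,x_n^2)=\prod_{\epsilon\in\{\pm1\}^n}\Bigl(x_0-\sum_j\epsilon_jx_j\Bigr).
\]
At the point $u$ from \eqref{eq:known}, exactly one factor vanishes identically, so $R(u)=0$ and $\partial_0R(u)\ne0$. Differentiating the identity $R(u)=0$ with respect to $y_j$ gives
\begin{equation}\label{eq:formula}
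y_j=-\frac{\partial_0R(u)}{2\,\partial_jR(u)}.
\end{equation}
From $y_j$ we obtain $\beta_{jo}$, then $\beta_{ja_j}$ and $\beta_{jb_j}$, and finally $\Lambda$. Hence $G_n$ is rationally identifiable.
\end{example}

Formula \eqref{eq:formula} is of little use when $n$ is large. Graphical criteria, by contrast, produce formulas of polynomial size. The half-trek criterion of \citet{FDD12}, which improved the G-criterion of \citet{BP06}, does so in polynomial time. It has been extended by graph decompositions \citep{DW16}, auxiliary variables \citep{CKB17}, determinantal instruments \citep{W18} and cutsets \citep{KCB19,KCB20}. None of these methods is complete. A complete randomized polynomial-time algorithm is known when the directed part is a tree \citep{ZWBL22,GB24}, and one might hope for such an algorithm in general, as exists for nonparametric models \citep{SP06}.

For arbitrary graphs, identifiability can be decided by Gr\"obner bases \citep{GSS10}, and also in polynomial space \citep{DZBL24}. The latter paper proves that it is hard to decide whether a \emph{given} matrix $\Sigma$ has a unique preimage. Its reduction uses specially chosen matrices and does not address identification at generic parameters. Most recently, \citet{HMS26} showed how to find identifying formulas in quasi-polynomial time when their degree is bounded by a constant. Two questions raised by \citet{FDD12} as a main motivation for their work have, to our knowledge, remained open.

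\begin{problem}\label{pr:formula}
Does every rationally identifiable graph have identifying formulas of polynomial size, which an efficient algorithm could output or check?
\end{problem}

\begin{problem}\label{pr:decide}
How hard is it to decide rational identifiability? In particular, is this problem in $\mathrm{NP}$?
\end{problem}

We answer Problem~\ref{pr:formula} in the negative, using the graphs $G_n$. The lower bound is unconditional for the stepwise formulas produced by the graphical criteria above. For arbitrary straight-line programs it follows from any one of three established hardness hypotheses.

For Problem~\ref{pr:decide}, we determine the complexity up to polynomial-time equivalence: it is that of deciding whether a rational map is birational onto its image. This makes the problem at least as hard as some well-studied isomorphism problems. We also show that it is unlikely to be NP-hard. On the question about NP our answer is partial. We give randomized certificates that separate rationally identifiable graphs from all others, except those whose generic fiber is finite but superpolynomially large.

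Section~\ref{sec:prelim} collects preliminaries. The results are stated in Section~\ref{sec:main} and compared with existing criteria in Section~\ref{sec:compare}. They are proved in Sections~\ref{sec:pf-formulas}--\ref{sec:pf-cert}, and Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries on fields and formulas}\label{sec:prelim}

\subsection{Fields}

Treat the parameters as indeterminates and put
\[
K_G=\Q(\Sigma)\subseteq L_G=\Q(\theta).
\]
An edge is rationally identifiable if and only if its coefficient lies in $K_G$. Allowing real or complex coefficients in $P$ and $Q$ changes nothing, since $Q(\Sigma)\lambda_{vw}=P(\Sigma)$ is a system of linear equations over $\Q$ for these coefficients. As $\Omega=(I-\Lambda)^T\Sigma(I-\Lambda)$, the graph is rationally identifiable if and only if $K_G=L_G$. We use the following standard fact; compare \citet[Proposition 7.16]{H92}. The degrees in it may be infinite.

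\begin{lemma}\label{lem:fiber}
Let $f_1,\dots,f_r,g\in\Q(x_1,\dots,x_n)$ be regular on a nonempty Zariski open set $O\subseteq\C^n$. For generic $x\in O$, the fiber $\{x'\in O:f(x')=f(x)\}$ has $[\Q(x):\Q(f)]$ points, and $g$ takes $[\Q(f,g):\Q(f)]$ values on it.
\end{lemma}

In particular, $\ID(G)=[L_G:K_G]$ is the size of a generic complex fiber of \eqref{eq:cov}. This is the \emph{degree of identifiability} of \citet{FDD12}.

We call a pair of fields $K'\subseteq L'$ a \emph{padding} of $K\subseteq L$ if $K'=K(\eta)$ and $L'=L(\eta)$ for a finite tuple $\eta$ that is algebraically independent over $L$. Then $L$ and $K'$ are linearly disjoint over $K$, so
\begin{equation}\label{eq:padding}
K'\cap L=K\qquad\text{and}\qquad[L':K']=[L:K].
\end{equation}
A padding of a padding is a padding.

\subsection{Straight-line programs}

An \emph{identifying program} for $\lambda_{vw}$ starts from $1$ and the entries of $\Sigma$. In each step it adds, subtracts, multiplies or divides two quantities already obtained. No divisor may vanish identically in $\theta$, and the last quantity must equal $\lambda_{vw}$. Its length is the number of steps. Since results may be reused, an expression built from rational constants, arithmetic operations, determinants and solutions of linear systems, nested to any depth, gives a program of length polynomial in its bit size.

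For an integer or an integer polynomial $F$, let $\tau(F)$ be the least number of additions, subtractions and multiplications that produce $F$ from $1$ and the variables. We refer to three hypotheses. The first two are due to \citet{SS95}.
\begin{itemize}
\item[(H1)] \emph{The $\tau$-conjecture.} There is a constant $c$ such that every nonzero univariate $F\in\Z[x]$ has at most $(1+\tau(F))^c$ distinct integer roots.
\item[(H2)] \emph{Factorials are ultimately hard.} There is no sequence of nonzero integers $m_N$ for which $\tau(m_N\,N!)$ is bounded by a polynomial in $\log N$.
\item[(H3)] \emph{Unbalanced factoring is hard.} For no polynomial $\ell(k)\ge k$ do Boolean circuits of size polynomial in $k$ factor, with probability at least $1/2$, the product of a random $k$-bit prime and an independent random $\ell(k)$-bit prime.
\end{itemize}

\subsection{Rational maps as inputs}

A \emph{pencil} for $f\in\Q(x)$ is a representation $f=u^TM^{-1}v$. Here $u,v$ are integer vectors, and $M$ is a matrix of integer polynomials of degree at most one with $\det M\not\equiv0$. Integers and variables have pencils of order two. Pencils for $f_1+f_2$ and $f_1f_2$ are obtained from
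\[
\begin{pmatrix}M_1&0\\0&M_2\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}M_1&-v_1u_2^T\\0&M_2\end{pmatrix};
\]
compare \citet{V79}. The entries of $\Sigma$ have pencils, also for cyclic graphs, because $\Sigma$ is the upper right block of the inverse of
\begin{equation}\label{eq:sigma-pencil}
\begin{pmatrix}(I-\Lambda)^T&-\Omega\\0&I-\Lambda\end{pmatrix}.
\end{equation}
Given pencils for $f_1,\dots,f_r$ and $g$, the problem \textsc{Birationality} asks whether $\Q(f)=\Q(x)$, and \textsc{Subfield Membership} asks whether $g\in\Q(f)$.

\subsection{Randomized certificates}

The class $\mathrm{AM}$ is the analogue of NP in which the certificate may depend on a random string. Any interactive proof with a constant number of rounds, between a randomized polynomial-time verifier and an unrestricted prover, places a problem in $\mathrm{AM}$ \citep{GS86,BM88}. A standard derandomization hypothesis implies $\mathrm{AM}=\mathrm{NP}$ \citep{MV05}. If an NP-hard problem lies in $\mathrm{coAM}$, then the polynomial hierarchy collapses \citep{BHZ87}.

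\section{Main results on formulas and on the decision problem}\label{sec:main}

Graphical criteria identify one quantity after another, each time using those found before. The next definition allows any polynomial in the parameters as an intermediate quantity.

\begin{definition}\label{def:step}
A \emph{stepwise identification} of $\lambda_{vw}$ is a sequence of real polynomials $\xi_1,\dots,\xi_r=\lambda_{vw}$ in $\theta$, together with real polynomials $P_i,Q_i$ such that
\[
\xi_i=\frac{P_i(\Sigma,\xi_1,\dots,\xi_{i-1})}{Q_i(\Sigma,\xi_1,\dots,\xi_{i-1})},\qquad i=1,\dots,r,
\]
where no denominator vanishes identically in $\theta$. Its \emph{cost} is $d\sum_i\deg Q_i$, where $d$ is the least positive integer such that every $\xi_i$ has degree at most $d$ in the entries of $\Omega$.
\end{definition}

If the $\xi_i$ are edge coefficients, total effects or error covariances, then $d=1$.

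\begin{theorem}[Stepwise formulas]\label{thm:step}
Every stepwise identification of $\lambda_{t_1o}$ in the rationally identifiable graph $G_n$ has cost at least $2^{n-1}$. In particular, if $\lambda_{t_1o}=P(\Sigma)/Q(\Sigma)$, then $\deg Q\ge2^{n-1}$.
\end{theorem}

Large degree alone does not rule out a short program, since each step can double the degree. The next theorem does rule it out. Let $s_n$ be the least length of an identifying program for $\lambda_{t_1o}$ in $G_n$.

\begin{theorem}[Arbitrary formulas]\label{thm:slp}
Let $n\ge4$ and $k=\lfloor n/2\rfloor-1$.
\begin{itemize}
\item[(i)] Some nonzero univariate $F\in\Z[x]$ with $\tau(F)=O(s_n^2)$ has at least $2^{n-1}$ distinct integer roots.
\item[(ii)] Some nonzero multiple $M$ of $(2^k)!$ has $\tau(M)=O(s_n^2)$.
\end{itemize}
Consequently, $s_n$ grows exponentially under {\rm(H1)}, and it is not bounded by a polynomial under either of {\rm(H2)} and {\rm(H3)}.
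\end{theorem}

Some hypothesis is to be expected here. By \eqref{eq:formula} we have $s_n=O(n+\tau(R))$, so an unconditional result would be a superpolynomial lower bound for general arithmetic circuits computing the explicit polynomial $R$.

One might give up on formulas and ask for a numerical algorithm. For $S\subseteq[n]=\{1,\dots,n\}$, write $y_S=\sum_{j\in S}y_j$. Let $\Theta_{n,\ell}$ be the open set of real parameter vectors of $G_n$ for which the eigenvalues of $\Omega$, the absolute values of all parameters, and all $|y_S|$ with $S\ne\varnothing$ lie strictly between $2^{-\ell}$ and $2^\ell$. On this set, polynomially many digits of $\Sigma$ suffice to approximate $\Lambda$, by trying all $2^n$ signs in \eqref{eq:known}.

\begin{theorem}[Numerical algorithms]\label{thm:num}
Suppose there are a polynomial $b$ and a randomized polynomial-time algorithm with the following property. For all $n,\ell$, given in unary, for almost every $\theta\in\Theta_{n,\ell}$, and for every rational input matrix within $2^{-b(n+\ell)}$ of $\Sigma$ in each entry, the algorithm returns all entries of $\Lambda$ to within $1/2$ with probability at least $2/3$. Then $\mathrm{NP}=\mathrm{RP}$.
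\end{theorem}

The common source of these three theorems is that identifiability fails on each of the exponentially many hypersurfaces $y_S=0$. Their union is a null set, but the denominators of any identifying formula have to vanish on it.

We turn to the decision problem. By a \emph{structure} we mean a pair $T$ consisting of a bilinear product and a bilinear form on $\C^n$, both with integer coefficients. Isomorphisms are invertible complex linear maps that preserve both. Taking the form to be zero gives algebras. Taking the coordinatewise product, whose automorphisms are the permutation matrices, together with an adjacency matrix gives graphs.

\begin{theorem}[Decision problem]\label{thm:decide}
\leavevmode
\begin{itemize}
\item[(i)] Under polynomial-time many-one reductions, rational identifiability of a mixed graph is equivalent to \textsc{Birationality}, and rational identifiability of an edge is equivalent to \textsc{Subfield Membership}. Both statements remain true for acyclic graphs whose directed paths have at most two edges.
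\item[(ii)] From a structure $T$ one can compute in polynomial time an acyclic mixed graph $G$ with $\ID(G)=|\Aut(T)|$.
\item[(iii)] From structures $T_0,T_1$ on $\C^n$ one can compute in polynomial time an acyclic mixed graph $G$ and an edge that is rationally identifiable if and only if $T_0\not\cong T_1$. If both structures have trivial automorphism groups, then $\ID(G)=1$ when $T_0\not\cong T_1$, and $\ID(G)=2$ otherwise.
\end{itemize}
\end{theorem}

Tensor isomorphism reduces to algebra isomorphism \citep{GQ19}. A complete polynomial-time criterion for single edges, even one that outputs no formula, would therefore solve both graph isomorphism and complex tensor isomorphism in polynomial time. Our last theorem limits how much further such hardness results can go.

\begin{theorem}[Certificates]\label{thm:cert}
\leavevmode
\begin{itemize}
\item[(i)] Rational identifiability of graphs and of edges lies in the counting hierarchy. Under the generalized Riemann hypothesis it lies in $\mathrm{coAM}$, and is then not NP-hard unless the polynomial hierarchy collapses.
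\item[(ii)] Let $h$ be any polynomial. Under the promise that the input graph $G$ on $m$ nodes has $\ID(G)\le h(m)$ or $\ID(G)=\infty$, rational identifiability of $G$ lies in $\mathrm{AM}\cap\mathrm{coAM}$. This holds unconditionally.
\end{itemize}
\end{theorem}

\section{Comparison with existing criteria}\label{sec:compare}

The half-trek method recovers each column of $\Lambda$ from a linear system of order less than $m$. The entries of this system have degree at most two in $\Sigma$ and the columns found earlier. By Cramer's rule, this is a stepwise identification of cost at most $2m|D|$. The same reasoning bounds the cost by a polynomial for any method that solves polynomially many linear systems of polynomial order, with entries of polynomial degree in $\Sigma$ and in previously identified direct or total effects. The auxiliary variable, determinantal and cutset methods are of this kind. By Theorem~\ref{thm:step}, they all fail on $G_n$ for large $n$, and so does every future method of the same kind, however long it searches for its linear systems.

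The algorithm of \citet{HMS26} searches for stepwise identifications in which each $\xi_i$ is a parameter. It succeeds when given a bound on what these authors call the identifying degree of the graph, the least possible maximum degree of the equations used. Since $G_n$ has $12n+2$ parameters, Theorem~\ref{thm:step} shows that its identifying degree is at least $2^{n-1}/(12n+2)$.

Finally, the sign ambiguity in Example~\ref{ex:main} is familiar from tree-shaped models, where a cycle of missing bidirected edges leads to a quadratic equation \citep{ZWBL22}. In a tree, such ambiguities can be resolved efficiently \citep{GB24}. Theorems~\ref{thm:step}--\ref{thm:num} show that a single node with many parents is enough to destroy this.

\section{Proofs of the lower bounds for formulas and algorithms}\label{sec:pf-formulas}

For the acyclic graph $G_n$, the map \eqref{eq:cov} is polynomial and linear in $\Omega$. We may evaluate it at any real $\theta$, whether or not $\Omega$ is positive definite. Call $\theta$ \emph{ambiguous} if all $\omega_{t_jt_j}$ and $\omega_{t_1o}$ are nonzero and $y_S=0$ for some $S\subseteq[n]$ with $1\in S$.

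\begin{proof}[Proof of Theorem~\ref{thm:step}]
Given a stepwise identification, consider the nonzero polynomial
\[
q(\theta)=\prod_{i=1}^rQ_i(\Sigma,\xi_1,\dots,\xi_{i-1}).
\]
Suppose $q(\theta)\ne0$ and $\Sigma(\theta')=\Sigma(\theta)$. The identities $Q_i\xi_i=P_i$ hold at both points, so induction on $i$ gives $\xi_i(\theta')=\xi_i(\theta)$. In particular, $\theta$ and $\theta'$ have the same coefficient $\lambda_{t_1o}$. By Lemma~\ref{lem:flip} below, it follows that
\begin{equation}\label{eq:vanish}
q(\theta)=0\quad\text{for every ambiguous }\theta.
\end{equation}
Give generic values to all parameters except $\omega_{zt_1}$. Then $q$ becomes a nonzero polynomial in $\omega_{zt_1}$ whose degree is at most the cost. By \eqref{eq:vanish}, it vanishes at the $2^{n-1}$ distinct points $-y_{S'}/\beta_{1o}$ with $S'\subseteq\{2,\dots,n\}$.
\end{proof}

\begin{lemma}\label{lem:flip}
If $\theta$ is ambiguous, then there is a parameter vector $\theta'$ of $G_n$ with $\Sigma(\theta')=\Sigma(\theta)$ and $\lambda'_{t_1o}\ne\lambda_{t_1o}$.
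\end{lemma}

\begin{proof}
Let $y_S=0$ with $1\in S$. Put $\lambda'_{t_jv}=\lambda_{t_jv}+2\beta_{jv}$ for $j\in S$ and $v\in\{o,a_j,b_j\}$, and leave the other coefficients unchanged. Then $\lambda'_{t_1o}\ne\lambda_{t_1o}$. Define $\Omega'=(I-\Lambda')^T\Sigma(I-\Lambda')$. We have to show that $\Omega'$ has the zeros required by $G_n$. It is the formal covariance matrix of the errors
\[
\varepsilon'_v=\varepsilon_v-2\sum_{j\in S}\beta_{jv}\varepsilon_{t_j}\quad\text{for outcomes }v,\qquad
\varepsilon'_{t_j}=\varepsilon_{t_j},\qquad\varepsilon'_z=\varepsilon_z.
\]
The treatment errors are still uncorrelated, and $\omega'_{t_jv}=\pm\omega_{t_jv}$ for every outcome $v$. For distinct outcomes $v,w$,
\[
\omega'_{vw}=\sum_{j\in S}(-2-2+4)\,\omega_{t_jt_j}\beta_{jv}\beta_{jw}=0.
\]
The only remaining pair is $\{z,o\}$, for which $\omega'_{zo}=-2y_S=0$.
\end{proof}

The next proof uses an idea of \citet{SS95}: a short computation that is valid at generic inputs yields a short program for a polynomial vanishing on all exceptional inputs.

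\begin{proof}[Proof of Theorem~\ref{thm:slp}]
Write $s=s_n$. Carry a numerator and a denominator through a shortest identifying program. Each step then takes at most four operations without division, and no denominator vanishes identically in $\theta$. We obtain $\lambda_{t_1o}=P(\Sigma)/Q(\Sigma)$ with integer polynomials and $\tau(Q)\le4s$. Hence $\deg Q\le2^{4s}$, and Theorem~\ref{thm:step} gives $n\le4s+1$. The polynomial $q(\theta)=Q(\Sigma)$ is nonzero and satisfies \eqref{eq:vanish}.

Introduce new variables $\beta_j,x_j$ and substitute
\[
\omega_{t_jo}=\beta_j\,\omega_{t_jt_j},\qquad \omega_{zt_j}=x_j\prod_{i\ne j}\beta_i .
\]
Then $y_j=x_j\prod_i\beta_i$. The substitution is birational, so $q$ stays nonzero, and its degree is $2^{O(s)}$. We can therefore fix the $O(n)$ variables other than $x_1,\dots,x_n$ at positive integers with $O(s)$ bits so that the resulting polynomial $H\in\Z[x_1,\dots,x_n]$ is nonzero. An integer with $b$ bits has $\tau\le2b$, so
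\[
\tau(H)=O(s+n^2+ns)=O(s^2),\qquad\deg H\le2^{4s}.
\]
By \eqref{eq:vanish}, for each $S$ containing $1$ the polynomial $H$ vanishes wherever $x_S=\sum_{j\in S}x_j$ does. Since $x_S$ is monic in $x_1$, it divides $H$ in $\Z[x_1,\dots,x_n]$.

(i) Choose integers $x_2,\dots,x_n$ with distinct subset sums for which $H$ remains a nonzero polynomial in $x_1$. These conditions hold off the zero set of a nonzero polynomial of degree at most $2^{4s}+4^n$, so integers with $O(s)$ bits will do. The resulting polynomial $F(x_1)$ has at least $2^{n-1}$ integer roots, and $\tau(F)=O(s^2)$.

(ii) Let $p$ be a prime, and first let $x$ be uniform on $\F_p^n$. The $2^{n-1}$ linear forms $x_S$ with $1\in S$ are pairwise linearly independent, so their values are pairwise independent and uniform. By Chebyshev's inequality, the probability that none of them vanishes is at most $p\,2^{1-n}$.

Now let $x$ be uniform on $\{1,\dots,N\}^n$. Its reduction modulo $p$ is within total variation distance $np/N$ of uniform. The probability that $H(x)=0$, or that some prime $p\le2^k$ does not divide $H(x)$, is therefore at most
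\[
\frac{2^{4s}}N+\sum_{p\le2^k}\Bigl(p\,2^{1-n}+\frac{np}N\Bigr)\le\frac12+\frac{2^{4s}+n4^k}N .
\]
This is less than one for some $N=2^{O(s)}$. For a suitable $x$, then, $H(x)$ is a nonzero integer divisible by every prime up to $2^k$. Each prime occurs in $(2^k)!$ with exponent less than $2^k$. Thus $M=H(x)^{2^k}$, obtained by $k$ squarings, is as claimed.

The statements under (H1) and (H2) are immediate. For (H3), suppose $s_n$ is polynomially bounded, and given $k$ take $n=2k+2$. Then $\tau(M)\le c(k)$ for a polynomial $c$. Since $|M|\le2^{2^{c(k)}}$, at most $2^{c(k)}$ primes divide $M$. For a suitable polynomial $\ell(k)\ge 2c(k)+k$, these are less than half of the primes with $\ell(k)$ bits. If $p$ is a $k$-bit prime and the prime $p'$ does not divide $M$, then $\gcd(M,pp')=p$. A Boolean circuit of polynomial size computes this by running the program for $M$ modulo $pp'$ and then Euclid's algorithm. This contradicts (H3).
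\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:num}]
Consider the subset sum problem in the following form: given positive integers $c_1,\dots,c_n$ and an integer $c_0$, find $\epsilon\in\{\pm1\}^n$ with $\sum_j\epsilon_jc_j=c_0$. Satisfiability reduces to it in a way that preserves the number of solutions. By \citet{VV86}, it therefore suffices to find $\epsilon$ in randomized polynomial time when there is exactly one solution.

For that unknown solution, define $\theta$ by
\[
\omega_{t_jt_j}=1,\quad \omega_{t_jv}=\epsilon_j,\quad\lambda_{t_jv}=2-\epsilon_j,\quad
\omega_{zt_j}=c_j,\quad\omega_{za_j}=\omega_{zb_j}=\epsilon_jc_j,
\]
where $v\in\{o,a_j,b_j\}$. Set all other error variances equal to an integer $C$ so large that, for every choice of signs, the eigenvalues of $\Omega$ exceed $1/2$. Taking a Schur complement shows that a polynomial in $n$ times $\max_{j\ge1}c_j^2$ suffices. We have $y_j=\epsilon_jc_j$, and each $y_S$ with $S\ne\varnothing$ is a nonzero integer because the solution is unique. Hence $\theta\in\Theta_{n,\ell}$ for an $\ell$ of polynomial size that can be computed from the instance.

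For outcomes $v,w$, equation \eqref{eq:Gn} gives $\sigma_{vw}=\omega_{vw}+3|\pa(v)\cap\pa(w)|$, where $\pa$ denotes the set of parents and $\omega_{vw}$ is $C$ or $0$. Moreover, $\sigma_{t_jv}=2$ for children $v$ of $t_j$, and
\[
\sigma_{t_jt_j}=1,\quad\sigma_{zz}=C,\quad\sigma_{zt_j}=c_j,\quad\sigma_{za_j}=\sigma_{zb_j}=2c_j,\quad\sigma_{zo}=2\sum_{j\ge1}c_j-c_0 .
\]
All other entries vanish. So $\Sigma(\theta)$ can be written down without knowing $\epsilon$. Run the algorithm on it. Arbitrarily close to $\theta$ there are points $\theta'\in\Theta_{n,\ell}$ outside the exceptional null set, and $\Sigma(\theta)$ is an admissible input for those that are close enough. With probability at least $2/3$, the output is thus within $3/4$ of $\Lambda$ in every entry. Since $\lambda_{t_jo}=2-\epsilon_j$, this reveals $\epsilon$.
\end{proof}

\section{Proofs for the decision problem}\label{sec:pf-decide}

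We pass from a rational map to a mixed graph through three paddings. The first lowers the degree by adding variables, in the spirit of \citet{BCW82}. The second turns polynomials into sums over paths. The third realizes these sums in a mixed graph. It uses a nearly complete bidirected part, as do \citet{DZBL24}, and ratios of minors, as do \citet{W18}.

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
(i) By \eqref{eq:sigma-pencil}, the two identifiability problems are special cases of \textsc{Birationality} and \textsc{Subfield Membership}. Conversely, let pencils for $f_1,\dots,f_r,g$ be given. Adjoin a variable $x_0$, and add $x_0-g$ to the list of the $f_i$. This is a padding, and by \eqref{eq:padding} the variable $x_0$ lies in the new subfield if and only if $g\in\Q(f)$. Now apply Lemmas~\ref{lem:cubic}, \ref{lem:paths} and~\ref{lem:graph} below in turn. They produce a graph $G$ of the required shape, with an edge $e$, such that
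\begin{equation}\label{eq:simulate}
\ID(G)=[\Q(x):\Q(f)],\qquad\lambda_e\in K_G\iff x_0\in K_G\iff g\in\Q(f).
\end{equation}

(ii) For a structure $T=(\mu,\gamma)$ and $A\in\mathrm{GL}_n(\C)$, put
\[
A^*T=\bigl(A^{-1}\mu(A\,\cdot\,,A\,\cdot\,),\ \gamma(A\,\cdot\,,A\,\cdot\,)\bigr).
\]
Each coordinate of $A^*T$ is a sum of polynomially many products of integers and entries of $A$ and $A^{-1}$, so it has a pencil of polynomial size. The fibers of $A\mapsto A^*T$ are cosets of $\Aut(T)$. The claim follows from Lemma~\ref{lem:fiber} and \eqref{eq:simulate}.

(iii) For $x\ne0$ and $A_0,A_1\in\mathrm{GL}_n(\C)$, let $g=x$ and
\[
f(x,A_0,A_1)=\bigl(x^2,\ A_0^*T_0+A_1^*T_1,\ x\,(A_0^*T_0-A_1^*T_1)\bigr).
\]
A point $(x',B_0,B_1)$ lies in the same fiber if and only if one of the following holds for both $i=0$ and $i=1$:
\[
x'=x\ \text{ and }\ B_i^*T_i=A_i^*T_i,\qquad\text{or}\qquad x'=-x\ \text{ and }\ B_i^*T_i=A_{1-i}^*T_{1-i}.
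\]
Points of the second kind exist if and only if $T_0\cong T_1$. If both automorphism groups are trivial, there is at most one point of each kind. Apply Lemma~\ref{lem:fiber} and \eqref{eq:simulate} again.
\end{proof}

Call a list of integer polynomials \emph{triaffine} if the variables are split into three groups and each polynomial has degree at most one in each group.

\begin{lemma}\label{lem:cubic}
From pencils for $f_1,\dots,f_r\in\Q(x)$ one can compute in polynomial time a triaffine list $\tilde f$ in variables $\tilde x\supseteq x$ such that $\Q(\tilde f)\subseteq\Q(\tilde x)$ is a padding of $\Q(f)\subseteq\Q(x)$.
\end{lemma}

\begin{proof}
For each $f_i=u^TM^{-1}v$, introduce a square matrix $Y$ and a row vector $w$ of new variables. Replace $f_i$ by $wv$ and the entries of
\[
C=MY,\qquad c=(wM-u^T)Y.
\]
The list is triaffine for the groups formed by all $w$, all $x$ and all $Y$. Since
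\[
Y=M^{-1}C,\qquad w=cC^{-1}+u^TM^{-1},
\]
the entries of all $(C,c)$ generate $\Q(\tilde x)$ over $\Q(x)$. They are as numerous as the new variables, hence algebraically independent over $\Q(x)$. Finally, $wv=cC^{-1}v+f_i$.
\end{proof}

Let $\Gamma$ be an acyclic directed graph on a vertex set $U$. To avoid confusion with the mixed graph, we call its edges \emph{arcs}. Let $N$ be the $U\times U$ matrix with an indeterminate $N_{uv}$ for each arc $u\to v$ and zeros elsewhere. A \emph{query} is a triple $\alpha=(J,a,b)$ with $J\subseteq U$ and distinct $a,b\in J$. Its \emph{value} is
\[
\pi_\alpha=\bigl[(I-N_{JJ})^{-1}\bigr]_{ab},
\]
the sum of the weights of the directed paths from $a$ to $b$ within $J$. The weight of a path is the product of the indeterminates on its arcs.

\begin{lemma}\label{lem:paths}
From a triaffine list $f$ in variables $x$ one can compute in polynomial time a graph $\Gamma$ and a list of queries with values $\pi$ such that, for a suitable embedding $\Q(x)\subseteq\Q(N)$, the pair $\Q(\pi)\subseteq\Q(N)$ is a padding of $\Q(f)\subseteq\Q(x)$. Each $x_i$ is the product of a specified $N_{uv}$ and a nonzero element of $\Q(\pi)$.
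\end{lemma}

\begin{proof}
The graph has four \emph{hubs} $0,1,2,3$, with no arcs between them. Every other vertex is a \emph{link} $e$ from a hub $i$ to a hub $j>i$, which means that its only arcs are $i\to e\to j$. Put $\zeta_e=N_{ie}N_{ej}$. For every link we include the query $(\{i,e\},i,e)$, with value $N_{ie}$. The $N_{ie}$ and $\zeta_e$ together generate $\Q(N)$.

For $k=1,2,3$, create one link from $k-1$ to $k$ for each variable of the $k$th group. Create one further link $e_k$ from $k-1$ to $k$, and include the query $(\{k-1,e_k,k\},k-1,k)$, with value $\kappa_k=\zeta_{e_k}$. We identify a variable of the $k$th group with $\zeta_e/\kappa_k$, where $e$ is its link. This gives the last assertion. With $\kappa=\kappa_1\kappa_2\kappa_3$, every monomial occurring in $f$, multiplied by $\kappa$, is the weight of a path from $0$ to $3$ through three links.

Links from $0$ to $3$ are called \emph{long}. They are created by the following move. Let $\phi$ be the weight of a path through three links, or the sum of $\zeta_{e'}$ over one or two distinct long links $e'$ already present. Add a new long link $e$ and the query $(J,0,3)$, where $J$ consists of the hubs, the links occurring in $\phi$, and $e$. Its value is $\zeta_e+\phi$.

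Let $\eta$ be the list of values of all queries of the kinds described so far. Each move lets us exchange $\zeta_e$ for the value of its query. Hence $(x,\eta)$ generates $\Q(N)$. It has as many entries as $\Gamma$ has arcs, so it is algebraically independent. Moreover, a move gives
\[
\zeta_e\equiv-\phi\quad\text{modulo the additive subgroup }\Q(\eta).
\]
Modulo $\Q(\eta)$, one or two moves thus suffice to put $\kappa$ times a monomial on a long link, to negate or copy the weight of a long link, or to add two such weights. Integer multiples are obtained by repeated doubling. After polynomially many moves we have, for each nonzero $f_i$, a long link $e$ with $\zeta_e\equiv\kappa f_i$. We finish by including the query $(\{0,e,3\},0,3)$ for each of these links. Since $\kappa\in\Q(\eta)$, we get $\Q(\pi)=\Q(f,\eta)$.
\end{proof}

\begin{lemma}\label{lem:graph}
From $\Gamma$ and a list of queries with values $\pi$ one can compute in polynomial time an acyclic mixed graph $G$, whose directed paths have at most two edges, such that $K_G\subseteq L_G$ is a padding of $\Q(\pi)\subseteq\Q(N)$. For each arc $u\to v$ there is a specified edge of $G$ that is rationally identifiable if and only if $N_{uv}\in K_G$.
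\end{lemma}

\begin{proof}
The graph $G$ has nodes $p_u$ and $c_u$ for $u\in U$. For each query $\alpha=(J,a,b)$ it has a node $d_\alpha$ and nodes $r_{\alpha u}$ for $u\in J$. Let $P=\{p_u:u\in U\}$, and let $W$ be the set of all other nodes. The directed edges are
\begin{itemize}
\item[(a)] $p\to w$ for all $p\in P$ and $w\in W$, except for the pairs $(p_u,c_u)$;
\item[(b)] $c_u\to d_\alpha$ for each query and each $u\in J\setminus\{a,b\}$.
\end{itemize}
The bidirected edges are
\begin{itemize}
\item[(c)] $p_u\bi c_v$ if $u=v$ or $u\to v$ is an arc of $\Gamma$;
\item[(d)] $p_b\bi d_\alpha$ and $p_u\bi r_{\alpha v}$ for each query and all $u,v\in J$;
\item[(e)] all pairs of nodes in $W$, except $\{r_{\alpha u},c_v\}$ and $\{r_{\alpha u},d_\alpha\}$ for each query and all $u,v\in J$.
\end{itemize}
The directed part has the required shape. The matrix $\Phi=\Omega_{PP}=\Sigma_{PP}$ is diagonal, and $E=(I-\Lambda_{WW})^{-1}=I+\Lambda_{WW}$. With $\Psi=\Sigma_{WW}-\Sigma_{WP}\Phi^{-1}\Sigma_{PW}$, equation \eqref{eq:cov} gives
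\begin{equation}\label{eq:blocks}
\Sigma_{PW}=(\Phi\Lambda_{PW}+\Omega_{PW})E,\qquad
\Psi=E^T(\Omega_{WW}-\Omega_{WP}\Phi^{-1}\Omega_{PW})E.
\end{equation}
The entries of $\Phi$, $\Sigma_{PW}$ and $\Psi$ generate $K_G$. We will exchange parameters, one for one, for elements of $K_G$, always keeping a generating set of $L_G$.

First, exchange $\lambda_{pw}$ for $\sigma_{pw}$ on every edge of type (a). This is possible because $\sigma_{pw}=\omega_{pp}\lambda_{pw}+\omega_{pw}+\sum_u\sigma_{pc_u}\lambda_{c_uw}$, where the last sum is present only if $w$ is some $d_\alpha$. Second, exchange each free entry $\omega_{ww'}$ of $\Omega_{WW}$, including the diagonal ones, for $\Psi_{ww'}$. This is also a triangular change of variables. Indeed, $\Psi_{ww'}-\omega_{ww'}$ depends only on $\Phi$, $\Omega_{PW}$, $\Lambda_{WW}$, and entries of $\Omega_{WW}$ with fewer indices of the form $d_\alpha$.

The parameters that remain are $\Phi$, the matrix $Z=(\omega_{p_uc_v})_{u,v\in U}$, and for each query
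\[
Y_\alpha=(\omega_{p_ur_{\alpha v}})_{u,v\in J},\qquad\omega_\alpha=\omega_{p_bd_\alpha},\qquad\lambda_\alpha=(\lambda_{c_ud_\alpha})_{u\in J}.
\]
The entries of $\lambda_\alpha$ at $a$ and $b$ are zero. The generators of $K_G$ not yet used are $\Phi$, the $\sigma_{p_uc_u}=Z_{uu}$, and the entries of $\Psi$ at the pairs excluded in (e). Index $\Phi$ by $U$, and let $e_b$ be the unit vector at $b$. By \eqref{eq:blocks}, those entries of $\Psi$ are
\begin{align*}
C_\alpha&=(\Psi_{r_{\alpha u}c_v})_{u,v\in J}=-Y_\alpha^T\Phi_{JJ}^{-1}Z_{JJ},\\
g_\alpha&=(\Psi_{r_{\alpha u}d_\alpha})_{u\in J}=-Y_\alpha^T\Phi_{JJ}^{-1}(\omega_\alpha e_b+Z_{JJ}\lambda_\alpha).
\end{align*}
Exchange the off-diagonal entries of $Z$ for $N_{uv}=-Z_{uv}/Z_{uu}$, so that $Z=\operatorname{diag}(Z_{uu})(I-N)$. Since $\Gamma$ is acyclic, $Z_{JJ}$ is invertible, and we may exchange $Y_\alpha$ for $C_\alpha$. In the list of generators of $K_G$ we may then replace $g_\alpha$ by
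\[
k_\alpha=C_\alpha^{-1}g_\alpha=\frac{\omega_\alpha}{Z_{bb}}\,(I-N_{JJ})^{-1}e_b+\lambda_\alpha .
\]
The entries of this vector at $b$ and $a$ are
\[
k_{\alpha b}=\omega_\alpha/Z_{bb},\qquad k_{\alpha a}=k_{\alpha b}\,\pi_\alpha .
\]
Finally, exchange $\omega_\alpha$ for $k_{\alpha b}$, and the free entries of $\lambda_\alpha$ for the corresponding entries of $k_\alpha$.

Let $\eta$ consist of the diagonal entries of $\Phi$ and $Z$ and all elements of $K_G$ brought in by these exchanges. Then $(N,\eta)$ generates $L_G$ and has as many entries as $\theta$, so it is algebraically independent. The only generators of $K_G$ outside $\eta$ are the $k_{\alpha a}$, and hence $K_G=\Q(\pi,\eta)$. For an arc $u\to v$, the last assertion follows from
\[
\lambda_{p_uc_v}=(\sigma_{p_uc_v}+Z_{uu}N_{uv})/\Phi_{uu}.\qedhere
\]
\end{proof}

\section{Proofs for the certificates}\label{sec:pf-cert}

Testing subfield membership on the fiber through a random point is an established technique; see \citet{DP26}. The protocol in part (ii) is modeled on the one for graph nonisomorphism \citep{GMW91}. Counting in fibers over finite fields was used in a similar way for algebraic independence by \citet{GSS19}. Below, $\mathrm{poly}$ stands for a quantity bounded by a polynomial in the input size.

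\begin{proof}[Proof of Theorem~\ref{thm:cert}]
By \eqref{eq:sigma-pencil} and Lemma~\ref{lem:cubic}, we may replace \eqref{eq:cov} by an explicit list $f$ of $r$ integer polynomials of degree at most three in $x=(x_1,\dots,x_n)$. Here $[\Q(x):\Q(f)]=\ID(G)$, and each edge coefficient is a variable $x_i$, identifiable if and only if $x_i\in\Q(f)$.

(i) Let $J$ index the edge coefficients in question. By Lemma~\ref{lem:fiber}, one of them fails to be rationally identifiable if and only if, for generic $x$, the system
\[
f(x')=f(x),\qquad\sum_{i\in J}w_i(x_i'-x_i)=1
\]
has a complex solution $(x',w)$. By Lemma~\ref{lem:generic} below, a random integer point $x$ with polynomially many bits gives the generic answer with probability at least $0.99$. This is a randomized polynomial-time reduction to the solvability of integer polynomial equations over $\C$. That problem lies in the counting hierarchy \citep{AGS26}, and in $\mathrm{AM}$ under the generalized Riemann hypothesis \citep{K96}. Both classes are closed under such reductions.

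(ii) We have $\ID(G)=\infty$ if and only if the Jacobian of $f$ has generic rank less than $n$. The verifier tests this alone, at a random point. So assume $d=\ID(G)\le h=h(m)$.

For $j\in\{d,d+1\}$, the existence of $j$ distinct points in the fiber through $x$ is expressed by a cubic system of polynomial size, with distinctness written as in (i). Lemmas~\ref{lem:fiber} and~\ref{lem:generic} give a nonzero $\Delta\in\Z[x]$, whose degree and coefficient bit lengths are at most $2^{\mathrm{poly}}$, with the following property. Over every algebraically closed field, the fiber through $x$ has exactly $d$ points whenever $\Delta(x)\ne0$.

The verifier picks a random prime $p$ with a sufficiently large polynomial number of bits. A nonzero coefficient of $\Delta$ has at most $2^{\mathrm{poly}}$ prime divisors. So with probability at least $0.99$ the polynomial $\Delta$ is nonzero modulo $p$, which we now assume. For $q=p^k$, call $x'\in\F_q^n$ a \emph{partner} of $x\in\F_q^n$ if $x'\ne x$ and $f(x')=f(x)$. Let $\rho_k$ be the proportion of points that have a partner. If $d=1$, then $\rho_k\le(\deg\Delta)/p$ is exponentially small for all $k$. We claim that
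\begin{equation}\label{eq:partners}
d\ge2\quad\Longrightarrow\quad\rho_k\ge\frac1{2h}\ \text{ for some }k\le h.
\end{equation}

To see this, consider the variety $\{(x,x'):f(x)=f(x')\}$ over $\overline\F_p$. Its projection to $x$ has fibers of size $d$ wherever $\Delta\ne0$. The irreducible components that project dominantly therefore have dimension $n$, and there are at most $d$ of them. One is the diagonal, and since $d\ge2$ there is another, say $\mathcal Z$. The Frobenius map permutes these components, so $\mathcal Z$ is defined over $\F_q$ with $q=p^k$ for some $k\le d$. Its degree $\delta$ is at most $3^r$ by B\'ezout's inequality.

We use the estimate of \citet{CM06}. It states that for $q>2(n+1)\delta^2$, an absolutely irreducible affine $\F_q$-variety $\mathcal Z$ of dimension $n$ and degree $\delta$ satisfies
\[
\bigl||\mathcal Z(\F_q)|-q^n\bigr|\le(\delta-1)(\delta-2)q^{n-1/2}+5\delta^{13/3}q^{n-1}.
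\]
Choose $i$ such that $x_i-x_i'$ does not vanish identically on $\mathcal Z$. The equation $\Delta(x)(x_i-x_i')=0$ defines a subvariety of $\mathcal Z$ of dimension at most $n-1$ and degree at most $\delta(1+\deg\Delta)$. It has at most $\delta(1+\deg\Delta)q^{n-1}$ points over $\F_q$. For our large $p$, at least $q^n/2$ points of $\mathcal Z(\F_q)$ lie outside it. Each of them is a point $x$ together with a partner, and each $x$ occurs at most $d$ times. This proves \eqref{eq:partners}.

For each $k\le h$, the verifier now draws $20h$ independent uniform points from $\F_{p^k}^n$. To prove $d\ge2$, the prover is shown the points and must name a partner of one of them. If $d\ge2$, this is possible with probability at least $1-e^{-10}$. If $d=1$, it is possible only with exponentially small probability.

To prove $d=1$, the prover is shown only the images under $f$ and must name all the points. If $d=1$, this succeeds except with exponentially small probability. If $d\ge2$, take $k$ as in \eqref{eq:partners}. Given the images, the points are independent and uniform on their fibers, so the prover succeeds with probability at most $(1-\rho_k/2)^{20h}\le e^{-5}$. Both protocols have two messages.
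\end{proof}

\begin{lemma}\label{lem:generic}
Let $F_1,\dots,F_r\in\Z[x,w]$ have degree at most three. There is a nonzero $\Delta\in\Z[x]$, with degree and coefficient bit lengths at most $2^{\mathrm{poly}}$, with the following property. Whether $F_1(x,w)=\dots=F_r(x,w)=0$ has a solution $w$ is the same for all algebraically closed fields and all points $x$ over them with $\Delta(x)\ne0$.
\end{lemma}

\begin{proof}
Let $l$ be the number of unknowns $w$. We may assume $l\ge2$. By the effective Nullstellensatz of \citet{K88}, which holds in every characteristic, there is no solution if and only if $1=\sum_ig_i(w)F_i(x,w)$ for polynomials $g_i$ of degree at most $3^l$. This is a linear system $A(x)\gamma=e$ for the coefficients $\gamma$ of the $g_i$. It has at most $2^{\mathrm{poly}}$ rows and columns. Its entries are integer polynomials in $x$ of degree at most three and polynomial bit size.

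Choose a nonzero minor of maximal order in each of $A(x)$ and $(A(x)\mid e)$, and let $\Delta$ be their product. It satisfies the stated bounds. All larger minors are zero in $\Z[x]$. So wherever $\Delta(x)\ne0$, in any field, both matrices have the same ranks as over $\Q(x)$. These two ranks determine solvability.
\end{proof}

\section{Conclusion}\label{sec:concl}

A causal effect can be a rational function of the covariance matrix and still have no usable formula. Under any of (H1)--(H3), the gap between efficient identification methods and rational identifiability therefore cannot be closed, even for sparse acyclic graphs in which only one node has several parents. A more realistic goal is completeness for restricted classes of graphs, or for the effects that admit a stepwise identification of polynomial cost. It would be interesting to know whether our lower bounds persist when every node has a bounded number of parents.

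We have not fully settled whether rational identifiability is in NP. Theorem~\ref{thm:cert}(ii) gives a positive answer up to derandomization, but only under its promise on $\ID(G)$. The obstacle can be seen in the map $x\mapsto x^\ell$ for an exponentially large prime $\ell$. This map is far from birational, yet it permutes $\F_q$ unless $\ell$ divides $q-1$, so a verifier who picks the field at random will not notice. A padding of it is obtained from an addition chain for $\ell$, by listing a ratio $x_k/(x_ix_j)$ for each step together with the last variable. By Section~\ref{sec:pf-decide}, the phenomenon thus occurs in graphs of size polynomial in $\log\ell$. Theorem~\ref{thm:decide} shows that the special form of structural equation models is of no help here: certificates for all rationally identifiable graphs exist if and only if they exist for all birational maps given by pencils.

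\end{document}
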